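\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Gradient asymptotics for arbitrary singular sources]{The Hopf lemma and universal gradient asymptotics for quasilinear problems with an arbitrary singular source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta_p u+\vartheta|\nabla u|^q=F(u)$ that vanish on the boundary of a bounded $C^2$ domain, with $p>1$, $0<q\le p$ and $\vartheta\ge0$. The source is locally Lipschitz on $(0,\infty)$. Near zero it satisfies only a sign condition: no monotonicity, growth bound or scaling property is assumed. We prove the Hopf boundary lemma in this generality. If $F$ is not integrable at zero, we show that the gradient is asymptotic to $\big(\frac p{p-1}\int_u^1F\big)^{1/p}$ times the inward normal. When $\vartheta>0$ and $p-1<q<p$, this last statement is proved for sources that dominate the absorption. The same law holds for boundary blow-up solutions of $\Delta_pU=f(U)$, for every locally Lipschitz $f$ that is nonnegative near infinity and satisfies the Keller--Osserman condition. As an application, we obtain symmetry for positive sources in the whole range $0<q\le p$.
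\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the boundary behavior of solutions to
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u+\vartheta|\nabla u|^q=F(u)&\text{ in }\Omega,\\
u>a&\text{ in }\Omega,\\
u(x)\to a&\text{ as }d(x)\to0.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N\ge2$, $d(x)={\rm dist}(x,\partial\Omega)$, $p>1$, $0<q\le p$ and $\vartheta\ge0$. The main case is the singular Dirichlet problem, $a=0$. We also allow $a=-\infty$, in which case $-u$ is a boundary blow-up solution. Our standing assumptions are the following.
\begin{enumerate}
\item[(F1)] $F$ is locally Lipschitz on $(a,\infty)$, and $F\ge c_0\vartheta$ on $(a,t_0]$ for some $t_0>a$ and $c_0>0$.
\item[(F2)] If $a=-\infty$, then $\vartheta=0$ and $\psi(t_0)<\infty$.
\end{enumerate}
The function $\psi$ in (F2) is defined, with $p'=p/(p-1)$, by
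\[
G(t):=\Big(1+p'\int_t^{t_0}F\Big)^{1/p},\qquad
\psi(t):=\int_a^t\frac{ds}{G(s)}\qquad(a<t\le t_0).
\]
For $\vartheta=0$, the inequality in (F1) just says that $F\ge0$ near $a$. The finiteness of $\psi$ in (F2) is the Keller--Osserman condition, which is necessary for existence; see \cite{DDGR} for $p=2$.

By a solution we mean a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap C(\Omega)$ that satisfies the equation weakly and the other two conditions in \eqref{main} pointwise. By \cite{DiB,Tol}, $u\in C^{1,\alpha_0}_{\rm loc}(\Omega)$ for some $\alpha_0=\alpha_0(N,p)>0$. By Schauder theory, $u$ is of class $C^2$ where $\nabla u\ne0$. Near $\partial\Omega$ we write $\eta=\nabla d$ for the inward normal field. All results below are a priori statements about an arbitrary solution.

The study of singular sources goes back to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}. Solutions are in general not $C^1$ up to the boundary, so the classical Hopf lemma, on which the moving plane method relies, does not apply. For
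\begin{equation}\label{power}
F(t)=t^{-\gamma}+f(t),\qquad f\text{ continuous up to }0,
\end{equation}
a substitute was found by Canino, Esposito and Sciunzi \cite{CES} for $p=2$, and by Esposito and Sciunzi \cite{ES} for $p>1$. Le \cite{Le} included the gradient term and determined the exact asymptotics of $u$ and $\nabla u$ for $\gamma>1$ and for $\gamma=1$. Symmetry is deduced in \cite{Le} under the restriction $q\ge\max\{1,p/2\}$. These proofs use two features of \eqref{power}. The monotonicity of $t^{-\gamma}$ gives a comparison principle near the boundary, and its homogeneity gives a limit problem in a half-space.

Assumptions of the same two kinds underlie the gradient asymptotics for blow-up solutions of $\Delta U=f(U)$; see Bandle and Marcus \cite{BM}. In a ball, Costin and Dupaigne \cite{CD} obtained the asymptotics of $U$ itself under (F1) and (F2) alone, for $f\in C^1$. Their gradient estimate, however, requires $f(t)+Kt$ to be increasing for some $K$.

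We show that neither monotonicity nor homogeneity is needed. The first result is the Hopf lemma.

\begin{theorem}[Hopf lemma]\label{th:hopf}
Let $u$ be a solution to \eqref{main}. Then $\nabla u\ne0$ near $\partial\Omega$, and
\[
\frac{\nabla u(x)}{|\nabla u(x)|}-\eta(x)\longrightarrow0\qquad\text{uniformly as }d(x)\to0 .
\]
\end{theorem}

The second result identifies the size of the gradient.

\begin{theorem}[Universal asymptotics]\label{th:asymp}
Let $u$ be a solution to \eqref{main}, and assume $\int_a^{t_0}F=\infty$. Then the following assertions hold uniformly as $d(x)\to0$.
\begin{enumerate}
\item[(i)] $\psi(u(x))/d(x)\to1$ and $\limsup|\nabla u(x)|/G(u(x))\le1$.
\item[(ii)] If $\vartheta>0$ and $p-1<q<p$, assume also that
\begin{equation}\label{dom}
F\ge\vartheta G^q\quad\text{ near }0.
\end{equation}
Then
\begin{equation}\label{law}
\frac{\nabla u(x)}{G(u(x))}-\eta(x)\longrightarrow0 .
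\end{equation}
\end{enumerate}
\end{theorem}

For \eqref{power} with $\gamma\ge1$ we have $G^p=o(F)$, so \eqref{dom} holds. The power law and the logarithmic law of \cite{Le}, with their constants, are thus two instances of Theorem \ref{th:asymp}. The theorem applies equally to $F(t)=e^{1/t}$ and to $F(t)=t^{-\gamma}(2+\sin e^{1/t})$, $\gamma\ge1$. When $\vartheta=0$, the source may even vanish outside a sequence of arbitrarily high and narrow spikes. Taking $a=-\infty$, $u=-U$ and $F(t)=f(-t)$ gives the following consequence.

\begin{corollary}[Blow-up solutions]\label{co:large}
Let $f:\R\to\R$ be locally Lipschitz and nonnegative near $+\infty$, and let it satisfy the Keller--Osserman condition. If $\Delta_pU=f(U)$ in $\Omega$ and $U\to+\infty$ at $\partial\Omega$, then
\[
\Big(p'\int_0^{U(x)}f\Big)^{-1/p}\nabla U(x)+\eta(x)\longrightarrow0\qquad\text{uniformly as }d(x)\to0.
\]
\end{corollary}

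\begin{remark}
The condition $\int_a^{t_0}F=\infty$ cannot be dropped. For $F(t)=t^{-\gamma}$ with $\gamma<1$, the boundary value of $|\nabla u|$ depends on the domain \cite{Le}. We do not know whether \eqref{dom} can be dropped. It is used only for the lower bound on $|\nabla u|$ in \eqref{law}.
\end{remark}

The difficulty is that $F$ may oscillate on scales far smaller than any scale on which $u$ can be estimated by barriers. We therefore never compare the values of $F$ at two different levels near $a$. The proof has four steps.
\begin{enumerate}
\item Barriers that depend only on the level of $u$ trap each level set in a thin shell. A two-point argument in the spirit of \cite{Mod,AX} gives the sharp upper bound for $|\nabla u|$.
\item A real-variable argument selects levels tending to $a$ around which $G$ is almost constant on a scale much larger than the width of the shell. On these levels, a small-perturbation argument modeled on Savin \cite{Sav} controls the gradient.
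\item A maximum principle for pairs of points on the same level carries the direction of $\nabla u$ from one selected level to all lower ones. The cones of variable opening used here recall those of Caffarelli \cite{Caf}.
\item A maximum principle for triples of points shows that the superlevel sets satisfy a uniform interior ball condition. This yields the sharp lower bound for $|\nabla u|$. Three-point functions are classical in the study of convexity \cite{Lew,Kor}. Ours contains an indefinite quadratic form, which plays the role of the gradient factor in Pogorelov's second derivative estimate \cite[Chapter 17]{GT}.
\end{enumerate}
In the last two maximum principles, no upper bound on $F$ and no bound on $F'$ is involved.

We finally turn to symmetry. As in \cite{Le}, a domain symmetric about $\{x_1=0\}$ is called strictly convex in the $x_1$-direction if its sections parallel to $e_1$ are intervals and $\eta\cdot e_1<0$ on $\partial\Omega\cap\{x_1>0\}$.

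\begin{theorem}[Symmetry]\label{th:sym}
Let $\Omega$ be symmetric about $\{x_1=0\}$ and strictly convex in the $x_1$-direction, and let $u$ be a solution to \eqref{main}. Assume one of the following:
\begin{enumerate}
\item[(a)] $F>0$ on $(a,\max u]$;
\item[(b)] $1<p\le2$, and either $\vartheta=0$ or $q\ge p/2$.
\end{enumerate}
Then $u$ is even in $x_1$ and nonincreasing in $x_1$ on $\Omega\cap\{x_1>0\}$. In particular, $u$ is radial if $\Omega$ is a ball.
\end{theorem}

Case (a) removes the lower bound on $q$ from the symmetry theorem of \cite{Le}; see also \cite{EMM}. The proof does not use the weighted Hessian and Sobolev estimates of \cite{DS}. It tilts the reflecting plane instead, an idea due to Damascelli and Pacella \cite{DP}. In case (b) the source may change sign away from $a$. The special case of (b) in which $a=-\infty$, $p=2$ and $\Omega$ is a ball contains the conjecture of Brezis as formulated in \cite{CD}. Results on that conjecture under convexity or monotonicity conditions are in \cite{PV,CD,CEG}.

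Section \ref{sect2} contains the barrier estimates. Theorem \ref{th:hopf} is proved in Section \ref{sect3}, Theorem \ref{th:asymp} in Section \ref{sect4}, and Theorem \ref{th:sym} in Section \ref{sect5}.

\section{Sharp bounds for the solution}\label{sect2}
Unless stated otherwise, the constants $c,C>0$ may depend on $u$ and on the data. Where $v$ is $C^2$ and $\nabla v\neq0$, we have
\[
\Delta_pv=|\nabla v|^{p-2}\tr\big(\mathbf a(\nabla v)D^2v\big),\qquad
\mathbf a(\xi):=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
We shall use V\'azquez's maximum principle \cite{Vaz} in the following form. Let $w\ge0$ be $C^1$ in a domain, with $\Delta_pw$ locally bounded and $\Delta_pw\le Cw^{p-1}$ locally. Then either $w\equiv0$ or $w>0$. In the second case, $\nabla w\ne0$ at every boundary point where $w$ is $C^1$, vanishes, and has an interior tangent ball.

On $(a,t_0]$ define
\[
dm=\Big(\vartheta+\frac1G\Big)dt,\qquad
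E(t)=G(t)^{-p}\Big(1+\int_t^{t_0}G^p\,dm\Big),\qquad
\tau(t)=\int_a^t\frac EG .
\]
The measure $m$ is finite and $G\ge1$ is nonincreasing, so $E$ is bounded. The function $G$ is unbounded exactly when $\int_a^{t_0}F=\infty$, and by (F2) this is always so if $a=-\infty$. In that case dominated convergence gives
\begin{equation}\label{Ezero}
E(t)\to0\quad\text{ and }\quad\tau(t)=o(\psi(t))\qquad\text{as }t\to a .
\end{equation}
The purpose of this section is the following estimate.

\begin{theorem}\label{th:bounds}
Near $\partial\Omega$ we have
\[
c\,d\le\psi(u)\le C\,d,\qquad|\psi(u)-d|\le C\tau(u),\qquad|\nabla u|\le(1+CE(u))\,G(u).
\]
\end{theorem}

A positive $C^1$ function $g$ on an interval $(a,t']$ will be called a \emph{profile} if
\[
cG\le g\le CG\quad\text{ and }\quad|g/G-1|\le CE\qquad\text{near }a.
\]
Then $\psi_g(t):=\int_a^t1/g$ is comparable with $\psi$, and $|\psi_g-\psi|\le C\tau$, near $a$. The function $w=\psi_g(u)$ extends continuously by $0$ to $\partial\Omega$. By the chain rule,
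\begin{equation}\label{weq}
g^{p-1}\Delta_pw=-\frac1{p'}(g^p)'-F+\vartheta g^q\qquad\text{at points where }|\nabla w|=1,
\end{equation}
where $g$, $(g^p)'$ and $F$ are evaluated at $u$.

\begin{lemma}[Upper barrier]\label{lem:upper}
There is a profile $g$, defined on the range of $u$, such that $\psi_g(u)\le d$ and $|\nabla u|\le g(u)$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $r_0$ be a uniform exterior ball radius for $\Omega$, and let $M>\max\{t_0,\max u\}$. Fix a bounded, continuous, strictly increasing function $\kappa>(N-1)/r_0$ on $(a,M]$. Solve
\[
-(g^p)'=p'\big(F-\vartheta g^q+\kappa g^{p-1}\big)
\]
backward from $M$. As long as $g\ge1$,
\[
p'(F-\vartheta g^p)\le-(g^p)'\le p'(F+\kappa g^{p-1}).
\]
Recall that $(a,M]$ is bounded if $\vartheta>0$. So, if $g(M)$ is large, the solution exists on $(a,M]$, stays above $1$, and satisfies $g\ge cG$ on $(a,t_0]$. The second inequality then gives $g(t)^p\le CG(t)^p+C\int_t^{t_0}g^p\,dm$, and $g\le CG$ by Gronwall's lemma. Integrating the equation, we obtain $|g^p-G^p|\le CG^pE$. Hence $g$ is a profile. By \eqref{weq}, $w=\psi_g(u)$ satisfies $\Delta_pw=\kappa(u)$ where $|\nabla w|=1$.

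Let $B_{r_0}(x_0)$ be an exterior ball. At an interior maximum of $w-|x-x_0|$ we would have $|\nabla w|=1$ and $\Delta_pw\le(N-1)/r_0$, which is impossible. Thus $w\le|x-x_0|-r_0$ for every such ball, and so $w\le d$.

Suppose that $w(x)-w(y)-|x-y|$ has a positive maximum on $\overline\Omega\times\overline\Omega$. Since $0\le w\le d$, it is attained at distinct interior points. There $u(x)>u(y)$, the gradients $\nabla w(x)$ and $\nabla w(y)$ are the same unit vector, and $D^2w(x)\le D^2w(y)$. Hence $\kappa(u(x))\le\kappa(u(y))$, a contradiction. Therefore $|\nabla w|\le1$.
\end{proof}

\begin{lemma}[Lower barrier]\label{lem:lower}
For every $R>0$ there are $t_1\in(a,t_0)$ and a profile $g$ with the following property. If $a\le t\le t_1$, $B_R(x_0)\subset\Omega$ and $u\ge t$ in $B_R(x_0)$, then
\[
\psi_g(u(x))\ge\psi_g(t)+R-|x-x_0|\qquad\text{for }x\in B_R(x_0)\text{ with }u(x)\le t_1 .
\]
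\end{lemma}
\begin{proof}
Choose $C_0\ge1$ such that $s^q\le c_0/2+C_0s^p$ for $s\ge0$. Put $\kappa=2N/R$ and $\rho=1/(4p'\kappa)<R$. Take $t_*<t_0$ so close to $a$ that
\[
u>t_*\text{ on }\{d\ge\rho/2\},\qquad\theta:=\frac{\psi(t_*)}\rho\le\frac12,\qquad p'C_0\,m((a,t_*))\le\frac14 .
\]
Take $t_1$ with $\psi(t_1)\le\psi(t_*)/2$ and, if $G$ is unbounded, with $\theta G(t_1)\ge2$. If $G$ is bounded, let $\chi\equiv\theta^p$. Otherwise let $\chi:(a,t_*]\to[\theta^p,1]$ be continuous, equal to $\theta^p$ on $[t_1,t_*]$ and equal to $1$ near $a$. Solve
\[
-(g^p)'=p'\big(\chi F-C_0\vartheta g^p-\kappa g^{p-1}\big),\qquad g(t_*)=\theta G(t_*),
\]
backward. The function $H$ given by $H(t)^p=g(t_*)^p+p'\int_t^{t_*}\chi F$ is nonincreasing, and $\theta G\le H\le G$. As long as $g>0$,
\[
0\le H(t)^p-g(t)^p\le p'H(t)^p\int_t^{t_*}\Big(C_0\vartheta+\frac\kappa{\theta G}\Big)\le\frac12H(t)^p .
\]
So $g$ exists on $(a,t_*]$ and $\theta G/2\le g\le G$. Moreover $|g^p-G^p|\le CG^pE$ near $a$: this is trivial if $G$ is bounded, and follows from the equation otherwise. Hence $g$ is a profile.

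At each level either $\chi\le1/2$ or $g\ge1$. In both cases $\vartheta g^q\le(1-\chi)F+C_0\vartheta g^p$. By \eqref{weq}, $w=\psi_g(u)$ satisfies $\Delta_pw\le-\kappa$ where $|\nabla w|=1$. Since $g\le\theta G$ on $[t_1,t_*]$, we also have $\psi_g(t_*)-\psi_g(t_1)\ge\rho/2$.

Now minimize $W=w+|x-x_0|$ on the compact set $\overline{B_R(x_0)}\cap\{u\le t_*\}$, where $u=a$ on $\partial\Omega$. On this set $|x-x_0|>R-\rho/2\ge R/2$. At points with $|x-x_0|=R$ or $u=t_*$ we have $W\ge\psi_g(t)+R$. At any other minimum point we would have $|\nabla w|=1$ and $\Delta_pw\ge-2(N-1)/R>-\kappa$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
Apply Lemma \ref{lem:lower} with $t=a$ to the interior tangent balls of $\Omega$. This gives a profile $g$ with $\psi_g(u)\ge d$ near $\partial\Omega$. Combine this with Lemma \ref{lem:upper} and the definition of a profile.
\end{proof}

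\section{The direction of the gradient}\label{sect3}

\subsection{Regularity on selected levels}
We begin with an elementary observation. Suppose that $-\Delta_pv\le f(v)$, with $f\ge0$ continuous, and let $\Phi(0)=0$ and $\Phi'(s)=\exp(K\int_0^sf)$. Since $\Delta_p\Phi(v)=(\Phi')^{p-1}\big(\Delta_pv+(p-1)Kf(v)|\nabla v|^p\big)$, we have
\begin{equation}\label{Phi}
\Delta_p\Phi(v)\ge0\qquad\text{wherever }(p-1)K|\nabla v|^p\ge1 .
\end{equation}
If the integral of $f$ is small, then $\Phi$ is close to the identity in $C^1$, however large $f$ may be.

\begin{lemma}\label{lem:eps}
For every $L\ge1$ there are $\eps_0,C>0$, depending only on $N,p,L$, with the following property. Let $v\in C^1(B_1)$ be $C^2$ where $\nabla v\ne0$, with $v(0)=0$ and $|\nabla v|\le L$. Let $f\ge0$ be continuous on $[-L,L]$, let $|e|=1$ and $0<\eps\le\eps_0$, and suppose that
\[
-\eps\le-\Delta_pv\le f(v),\quad|v-e\cdot x|\le\eps\quad\text{in }B_1,\qquad
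\int_{-Lr}^{Lr}f\le\eps r\quad\text{for }0<r\le1 .
\]
Then $|\nabla v(0)-e|\le C\eps$.
\end{lemma}
\begin{proof}
We claim that there are $\theta\in(0,1/2)$ and $\delta,C_1>0$ with the following property. Let $v$ have the stated regularity, with $v(0)=0$ and $|\nabla v|\le L$. If $1/2\le|b|\le2$, $0<\sigma\le\delta$ and
\[
|v-b\cdot x|\le\sigma,\qquad-\delta\sigma\le-\Delta_pv\le f(v)\quad\text{in }B_1,\qquad\int_{-L}^Lf\le\delta\sigma,
\]
then $|v-b'\cdot x|\le\theta\sigma/2$ in $B_\theta$ for some $b'$ with $|b'-b|\le C_1\sigma$.

The lemma follows by applying the claim successively to $\theta^{-j}v(\theta^jx)$, with $\sigma=2^{-j}\eps/\delta$ and with $\theta^jf(\theta^j\,\cdot)$ in place of $f$. The slopes obtained in this way stay within $2C_1\eps/\delta$ of $e$ and converge to $\nabla v(0)$.

To prove the claim, consider $v_n,f_n,b_n,\sigma_n$ satisfying its hypotheses with $\delta=\delta_n\to0$. We may assume $b_n\to b$. Let $\Phi_n$ be as in \eqref{Phi}, with $K=4^p/(p-1)$, and set
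\[
w_n=\frac{v_n-b_n\cdot x}{\sigma_n},\qquad W_n=\frac{\Phi_n(v_n)-b_n\cdot x}{\sigma_n}.
\]
Then $|w_n|\le1$ and $|W_n-w_n|\le C\delta_n$. For large $n$, at points where $|\nabla W_n|\le1/(8\sigma_n)$, the function $W_n$ is $C^2$ and
\begin{equation}\label{sub}
\tr\big(\mathbf a(\nabla v_n)D^2W_n\big)\ge0 .
\end{equation}
In all of $B_1$ we have
\begin{equation}\label{super}
-{\rm div}(A_n\nabla w_n)\ge-\delta_n,\qquad
A_n=\int_0^1|\xi_s|^{p-2}\mathbf a(\xi_s)\,ds,\quad\xi_s=b_n+s(\nabla v_n-b_n).
\end{equation}
The eigenvalues of $A_n$ are comparable with $(|b_n|+|\nabla v_n|)^{p-2}$, so this operator is uniformly elliptic.

Fix $r>0$. We show that, for large $n$ and every ball $B_r(x_0)\subset\subset B_1$,
\begin{equation}\label{osc}
\osc_{B_{r/8}(x_0)}W_n\le(1-c)\osc_{B_r(x_0)}W_n+C\delta_n,
\end{equation}
with $c,C$ depending only on $N,p,L$. Subtract the same constant from $W_n$ and $w_n$ so that $W_n$ has infimum $0$ and supremum $\omega$ on $B_r(x_0)$. We may assume that $W_n>7\omega/8$ at some point of $B_{r/8}(x_0)$. For $y\in B_{r/8}(x_0)$, the maximum of $W_n(x)-2\omega r^{-2}|x-y|^2$ over $\overline{B_r(x_0)}$ is then at least $3\omega/4$. So every maximum point $x$ lies in $B_{r/2}(x_0)$ and satisfies $W_n(x)\ge3\omega/4$. At such a point $|\nabla W_n|\le C/r$ and $D^2W_n\le4\omega r^{-2}I$. Hence $|D^2W_n|\le C\omega r^{-2}$ by \eqref{sub}. Since $y=x-r^2\nabla W_n(x)/(4\omega)$, the area formula gives
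\[
|\{W_n\ge3\omega/4\}\cap B_{r/2}(x_0)|\ge cr^N .
\]
Apply the weak Harnack inequality \cite[Theorem 8.18]{GT} to the nonnegative function $w_n+C\delta_n$, which satisfies \eqref{super}. We get $W_n\ge c\omega-C\delta_n$ in $B_{r/4}(x_0)$, and \eqref{osc} follows.

By \eqref{osc} and the Arzel\`a--Ascoli argument, a subsequence of $w_n$, and hence of $W_n$, converges locally uniformly to a continuous function $w$ with $|w|\le1$ and $w(0)=0$. At points where a fixed smooth function, plus a constant, touches $w_n$ or $W_n$, we have $\nabla v_n\to b$. Thus \eqref{sub} and the inequality $\Delta_pv_n\le\delta_n\sigma_n$ show that $\tr(\mathbf a(b)D^2w)=0$ in the viscosity sense. Therefore $w$ is smooth, $|\nabla w(0)|\le C_1$ and $|w-\nabla w(0)\cdot x|\le C_1|x|^2$ in $B_{1/2}$, for some $C_1=C_1(N,p)\ge1$. With $\theta=1/(4C_1)$, the conclusion of the claim holds along the subsequence for large $n$. This proves the claim by contradiction.
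\end{proof}

To find levels at which Lemma \ref{lem:eps} applies, we use the weak type inequality for the Hardy--Littlewood maximal function. It shows that if $J\subset(a,t_0]$ is a bounded interval on which $F$ is integrable, then the middle third of $J$ contains a point $t$ with
\begin{equation}\label{HL}
\int_{t-h}^{t+h}F\le\frac{Ch}{|J|}\int_JF\qquad\text{for }0<h\le|J|/3,
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}[Good levels]\label{lem:good}
For every $\eps>0$ there are levels $t$ arbitrarily close to $a$ such that
\[
|d(x)-d(z)|\le\eps|x-z|\qquad\text{whenever }u(x)=u(z)=t .
\]
\end{lemma}
\begin{proof}
It suffices to find $t_n\to a$ such that, for large $n$,
\begin{equation}\label{goodn}
\nabla u\ne0\text{ on }\{u=t_n\},\qquad\text{and}\qquad\sup_{\{u=t_n\}}\Big|\frac{\nabla u}{|\nabla u|}-\eta\Big|\to0 .
\end{equation}
Indeed, along each normal segment of a fixed collar, $u$ then crosses the value $t_n$ only upward, hence exactly once. So $\{u=t_n\}$ is a normal graph over $\partial\Omega$ whose $C^1$ norm tends to zero.

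\textit{Case 1: $G$ is unbounded.} Put $Y(t)=\int_a^tG^{-p-1}$ and $\ell=G^pY$. Then $0<\ell\le\psi$, and Fubini's theorem gives
\[
\tau(t)=\ell(t)E(t)+\int_a^t\ell\,dm .
\]
Since $\ell$ is continuous and tends to $0$ at $a$, there are $T_n\to a$ such that $\ell\le\ell_n:=\ell(T_n)$ on $(a,T_n]$. By \eqref{Ezero},
\begin{equation}\label{tausmall}
\tau(T_n)=o(\ell_n).
\end{equation}
Use $s=\psi(t)$ as the variable, and let $s_n=\psi(T_n)\ge\ell_n$. Then $dY/ds=G^{-p}$, and $d(\log Y)/ds=1/\ell\ge1/\ell_n$ for $s\le s_n$. Hence
\[
\int_{s_n-\ell_n}^{s_n}\frac{G(T_n)^p}{G^p}\,ds\ge\frac12G(T_n)^pY(T_n)=\frac{\ell_n}2 .
\]
The integrand is nondecreasing and at most $1$, so it is at least $1/3$ on $[s_n-\ell_n/4,s_n]$. Let $J_n$ be the corresponding interval of levels. Choose $t_n\in J_n$ as in \eqref{HL}, and write $G_n=G(t_n)$. Then $G_n/3\le G\le3G_n$ on $J_n$, the length $|J_n|$ is comparable with $\ell_nG_n$, and
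\begin{equation}\label{HL2}
\int_{t_n-h}^{t_n+h}F\le\frac{ChG_n^{p-1}}{\ell_n}\qquad\text{for }0<h\le|J_n|/3 .
\end{equation}

Fix a small $\delta>0$, put $r=\delta\ell_n$, and let $u(x_0)=t_n$ with $n$ large. By Theorem \ref{th:bounds}, $d(x_0)\ge c\ell_n$, and $|\nabla u|\le6G_n$ where $u\in J_n$. Thus $B_r(x_0)\subset\Omega$, and $u$ takes values in $J_n$ on this ball. The function
\[
v(y)=\frac{u(x_0+ry)-t_n}{rG_n}
\]
satisfies $|\nabla v|\le6$ in $B_1$ and
\[
-C\vartheta rG_n\le-\Delta_pv\le f(v),\qquad f(s):=rG_n^{1-p}F(t_n+rG_ns).
\]
Here $\vartheta rG_n\le C\vartheta\delta|J_n|\le C\delta$. By \eqref{HL2}, $\int_{-6\rho}^{6\rho}f\le C\delta\rho$ for $\rho\le1$, and $G=(1+O(\delta))G_n$ on $u(B_r(x_0))$. Theorem \ref{th:bounds} gives
\[
\psi(u(x))-\psi(t_n)=d(x)-d(x_0)+O(\tau(T_n))\qquad\text{in }B_r(x_0).
\]
Therefore $|v-\eta(x_0)\cdot y|\le C(\delta+r+\tau(T_n)/r)$, which is at most $C\delta$ for large $n$ by \eqref{tausmall}. Lemma \ref{lem:eps} yields $|\nabla u(x_0)/G_n-\eta(x_0)|\le C\delta$. The constant does not depend on $\delta$, $n$ or $x_0$, so \eqref{goodn} follows.

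\textit{Case 2: $G$ is bounded.} Now $a=0$, $F$ is integrable near $0$, $cd\le u\le Cd$ and $|\nabla u|\le C$. Let $h_n\downarrow0$, and choose $t_n\in[h_n,2h_n]$ by applying \eqref{HL} to $J=(0,3h_n)$. Let $x_n$ be any points with $u(x_n)=t_n$. It is enough to prove the assertion of \eqref{goodn} along a subsequence of $(x_n)$.

Choose coordinates in which the boundary point nearest to $x_n$ is $0$ and $\eta(x_n)=e_N$. Along a subsequence, $u_n(y)=u(h_ny)/h_n$ converges locally uniformly in $\{y_N>0\}$ to a Lipschitz function $U$ with $cy_N\le U\le Cy_N$. Locally we have
\[
-Ch_n\le-\Delta_pu_n\le f_n(u_n),\qquad f_n(s)=h_nF(h_ns),
\]
and $\int_0^Mf_n\to0$ for every $M$. Using \eqref{Phi} with $K$ arbitrary but fixed, we see that $U$ satisfies both viscosity inequalities for $\Delta_pU=0$ at test functions with nonzero gradient. By \cite{JLM}, this implies that $U$ is a weak solution. Its odd reflection is an entire $p$-harmonic function with bounded gradient, and is therefore affine, by the scaled interior $C^{1,\alpha_0}$ estimate. So $U=\lambda y_N$ with $\lambda>0$.

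Finally, for a fixed small $\delta$, consider $v(y)=(u(x_n+\delta h_ny)-t_n)/(\lambda\delta h_n)$. By \eqref{HL} and $\int_0^{3h_n}F\to0$, these functions satisfy the hypotheses of Lemma \ref{lem:eps} with a fixed $L$, with $e=e_N$, and with $\eps\to0$. Thus $\nabla u(x_n)-\lambda\eta(x_n)\to0$.
\end{proof}

\subsection{A maximum principle for points on the same level}
The gradient term will enter through the quantity
\[
\Theta:=\Big(\Big(1-\frac qp\Big)\vartheta|\nabla u|^q-F(u)\Big)^+|\nabla u|^{1-p},
\]
defined where $\nabla u\ne0$ and $u\le t_0$. It vanishes if $\vartheta=0$ or $q=p$. Otherwise $a=0$, and where $\Theta>0$ we have $|\nabla u|^q\ge c_0$ and $\Theta\le\vartheta|\nabla u|^{q+1-p}$. Since $\psi(t)\le t/G(t)$, Theorem \ref{th:bounds} gives $|\nabla u|\le C/d$. So in all cases
\begin{equation}\label{Theta}
\Theta\le Cd^{-\alpha}\quad\text{ near }\partial\Omega,\qquad\text{for some }\alpha\in[0,1).
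\end{equation}
We may take $\alpha=0$ unless $\vartheta>0$ and $p-1<q<p$. In that range, if $G$ is unbounded and \eqref{dom} holds, then $\Theta=0$ near $\partial\Omega$, because $|\nabla u|\le(1+o(1))G(u)$. Hence
\begin{equation}\label{Thetab}
\Theta\text{ is bounded near }\partial\Omega\text{ under the hypotheses of Theorem \ref{th:asymp}(ii).}
\end{equation}

Given a unit vector $n$, we denote by $v_1,\dots,v_{N-1}$ an orthonormal basis of $n^\perp$, and we set $v_N=\sqrt{p-1}\,n$. Thus $\sum_iv_i\otimes v_i=\mathbf a(n)$.

\begin{lemma}\label{lem:multi}
Let a $C^2$ function $\Psi$ have a local maximum at $(x_1,\dots,x_k,z)\in\Omega^{k+1}$ under the constraints $u(x_j)=u(z)$, $1\le j\le k$. At this point put $\xi_j=\nabla_{x_j}\Psi$ and $\xi_0=-\nabla_z\Psi$, and assume that
\[
u(z)\le t_0,\qquad\xi_j\cdot\nabla u(x_j)>0\quad(1\le j\le k),\qquad|\xi_0|\ge\sum_{j=1}^k|\xi_j| .
\]
Then $\xi_j$ is a positive multiple of $\nabla u(x_j)$, $\xi_0$ is a positive multiple of $\nabla u(z)$, and the numbers $\rho_j=|\nabla u(z)|/|\nabla u(x_j)|$ satisfy
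\begin{equation}\label{rho}
\sum_{j=1}^k\rho_j|\xi_j|=|\xi_0| .
\end{equation}
Moreover, let $|n|=1$, let $R_0,\dots,R_k$ be orthogonal maps with $R_jn=\xi_j/|\xi_j|$, and put
\[
\mathbf v_i=(\rho_1R_1v_i,\dots,\rho_kR_kv_i,R_0v_i).
\]
Then
\begin{equation}\label{second}
\sum_{i=1}^ND^2\Psi(\mathbf v_i,\mathbf v_i)\le|\xi_0|\,\Theta(z)\,J,\qquad J:=\sum_{j=1}^k\frac{|\xi_j|}{|\xi_0|}\rho_j^{p+1}-1\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
The constraints are independent, since $\nabla u(x_j)\ne0$. The multiplier rule gives $\xi_j=\mu_j\nabla u(x_j)$ and $\xi_0=\mu_0\nabla u(z)$, with $\mu_j>0$ and $\mu_0=\sum_{j\ge1}\mu_j$. So the numbers $\lambda_j:=\mu_j/\mu_0=\rho_j|\xi_j|/|\xi_0|$ add up to $1$, which is \eqref{rho}.

Write $g=|\nabla u(z)|$. Each $\mathbf v_i$ is tangent to the constraint manifold, because
\[
\nabla u(x_j)\cdot\rho_jR_jv_i=g\,n\cdot v_i=\nabla u(z)\cdot R_0v_i .
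\]
By the equation,
\[
\sum_iD^2u(x_j)(\rho_jR_jv_i,\rho_jR_jv_i)=\rho_j^2|\nabla u(x_j)|^{2-p}\Delta_pu(x_j)
=g^{2-p}\big(\vartheta g^q\rho_j^{p-q}-F(u(z))\rho_j^p\big).
\]
The same formula holds at $z$, with $1$ in place of $\rho_j$. Put $j(s)=\sum_l\lambda_l\rho_l^s-1$. The second order condition at a constrained maximum gives
\[
\sum_iD^2\Psi(\mathbf v_i,\mathbf v_i)\le|\xi_0|\,g^{1-p}\big(\vartheta g^q\,j(p-q)-F(u(z))\,j(p)\big).
\]
The function $j$ is convex, $j(0)=0$, and $j(-1)\le0$ by the assumption on $|\xi_0|$. Hence $J=j(p)\ge0$ and $j(p-q)\le(1-q/p)J$. This proves \eqref{second}.
\end{proof}

\subsection{From one level to all lower levels}

\begin{lemma}[Cones of monotonicity]\label{lem:cone}
For every $\eps\in(0,1/20)$ there are $r>0$ and $t_1>a$ such that
\[
\eta(z)\cdot(x-z)\le5\eps|x-z|\qquad\text{whenever }u(x)\le u(z)\le t_1\text{ and }|x-z|\le r .
\]
\end{lemma}
\begin{proof}
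Work in a collar in which $d$ has bounded second derivatives. Choose $X\in C_c^\infty(\R^N;\R^N)$ and $r\in(0,1)$ such that, for $x,z$ in the collar with $|x-z|\le r$,
\[
|X(z)-\eta(z)|\le\eps,\qquad|d(x)-d(z)-\eta(z)\cdot(x-z)|\le\eps|x-z| .
\]
With $\alpha$ as in \eqref{Theta} and $B=1+2\sup|DX|$, set
\[
\beta(s)=3\eps+2Bs-Ks^{2-\alpha},
\]
where $K$ will be chosen large. Then take $\delta\le\eps r$ so small that $\{d<\delta\}$ lies in the collar and that $3\eps\le\beta\le4\eps$ and $B\le\beta'\le2B$ on $[0,\delta]$. Finally, let $t_1<t_0$ be a level from Lemma \ref{lem:good} with $\{u\le t_1\}\subset\{d<\delta\}$. The constants below do not depend on $K$, $\delta$ or $t_1$.

It suffices to show that
\[
\Psi(x,z):=X(z)\cdot\zeta-\beta(d(z))|\zeta|,\qquad\zeta:=x-z,
\]
is nonpositive when $u(x)\le u(z)\le t_1$ and $|\zeta|\le r$. On this set
\begin{equation}\label{Psile}
\Psi\le d(x)-d(z)-\eps|\zeta| .
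\end{equation}
Suppose that the supremum is positive. By \eqref{Psile}, $x$ stays away from $\partial\Omega$ along a maximizing sequence. So does $z$, since $u(z)\ge u(x)$. Thus the supremum is attained, and $0<|\zeta|<r$ at a maximum point. There
\[
\xi_1:=\nabla_x\Psi=X-\beta\frac\zeta{|\zeta|},\qquad
\xi_0:=-\nabla_z\Psi=\xi_1-DX^T\zeta+\beta'|\zeta|\eta .
\]
Since $|\xi_1-\eta(z)|\le5\eps$, the choice of $B$ gives $|\xi_0|\ge|\xi_1|\ge1/2$. Also $|\xi_0-\xi_1|\le C|\zeta|$.

As $\xi_1\ne0$, we must have $u(x)=u(z)$. This common value is less than $t_1$, by \eqref{Psile} and Lemma \ref{lem:good}. By maximality, $u>u(x)$ in a small ball whose boundary passes through $x$ with inner normal $\xi_1/|\xi_1|$. If $\nabla u(x)$ vanished, then (F1) would give $\Delta_pu\le0$ near $x$, contradicting V\'azquez's principle. Hence $\nabla u(x)$ is a positive multiple of $\xi_1$, and Lemma \ref{lem:multi} applies with $k=1$.

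By \eqref{rho}, $\rho_1=|\xi_0|/|\xi_1|=1+O(|\zeta|)$, so $J=\rho_1^p-1\le C|\zeta|$. Take $n=\xi_0/|\xi_0|$, $R_0=I$ and $R_1=I+O(|\zeta|)$. Along $\mathbf v_i$, the point $z$ has velocity $v_i$, and $\zeta$ has velocity $\dot\zeta=(\rho_1R_1-I)v_i=O(|\zeta|)$. Denoting by $\dot\zeta^\perp$ its component orthogonal to $\zeta$, we find
\begin{align*}
D^2\Psi(\mathbf v_i,\mathbf v_i)
&=D^2X(v_i,v_i)\cdot\zeta+2DXv_i\cdot\dot\zeta-\big(\beta''(\eta\cdot v_i)^2+\beta'D^2d(v_i,v_i)\big)|\zeta|\\
&\quad-2\beta'(\eta\cdot v_i)\frac{\zeta\cdot\dot\zeta}{|\zeta|}-\beta\frac{|\dot\zeta^\perp|^2}{|\zeta|}\\
&\ge\big(-\beta''(\eta\cdot v_i)^2-C\big)|\zeta| .
\end{align*}
Now $\sum_i(\eta\cdot v_i)^2\ge\min\{1,p-1\}$. So \eqref{second} and \eqref{Theta} give
\[
\min\{1,p-1\}(2-\alpha)(1-\alpha)K\,d(z)^{-\alpha}\le C\,d(z)^{-\alpha},
\]
which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hopf}]
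Fix a small $\eps$, and let $u(z)<t_1$, with $t_1$ from Lemma \ref{lem:cone}. Write $e=\eta(z)$. Then
\begin{equation}\label{incone}
u(z+y)>u(z)\qquad\text{for small }y\text{ with }e\cdot y>5\eps|y| .
\end{equation}
Suppose that $\nabla u(z)=0$. Then $\Delta_pu\le0$ near $z$. Put $\phi(y)=e\cdot y-6\eps|y|$. In the cone $\{\phi>0\}$, the sign of $\Delta_p(\phi^{1+\alpha_0/2})$ is that of
\[
\frac{\alpha_0(p-1)}2\,\frac{|\nabla\phi|^2}\phi+\tr\big(\mathbf a(\nabla\phi)D^2\phi\big)\ge\frac{c-C\eps}{|y|},
\]
where $c,C$ depend only on $N$ and $p$. This is positive for small $\eps$. By \eqref{incone} and the comparison principle in a truncated cone, $u(z+y)-u(z)$ is bounded below there by a positive multiple of $\phi^{1+\alpha_0/2}$. This contradicts $\nabla u(z)=0$ and $u\in C^{1,\alpha_0}_{\rm loc}$.

Thus $\nabla u(z)\ne0$. By \eqref{incone}, the angle between $\nabla u(z)$ and $e$ is at most $\arcsin(5\eps)$.
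\end{proof}

\section{The size of the gradient}\label{sect4}
In view of Lemma \ref{lem:lower}, the missing lower bound for $|\nabla u|$ follows from a one-sided bound on the curvature of the level sets.

\begin{theorem}[Uniform interior balls]\label{th:ball}
Assume that $\Theta$ is bounded near $\partial\Omega$. Then there is $R>0$ such that every $z\in\Omega$ sufficiently close to $\partial\Omega$ lies on the boundary of a ball of radius $R$ contained in $\{u>u(z)\}$.
\end{theorem}
\begin{proof}
We use a large constant $\Lambda\ge1$, then a small $\eps\le1/(8\Lambda)$, and then a small $r$. The first two depend only on $N$ and $p$. In Steps 1--3, the constants $c,C$ and those implied by $O(\cdot)$ depend only on $N$ and $p$; in particular, they do not depend on $\Lambda$.

Fix a boundary point, taken as the origin, with inward normal $e=e_N$, and write $x=(x',x_N)$. By Theorem \ref{th:hopf} and Lemma \ref{lem:cone}, there are $r_0,K_0>0$, independent of the boundary point, such that the following holds in $B_{r_0}$:
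\begin{itemize}
\item $\Omega$ is the set $\{x_N>\sigma(x')\}$, where $|\nabla\sigma|\le\eps$ and $|D^2\sigma|\le K_0$;
\item $u\le t_0$, $\nabla u\ne0$, $\big|\nabla u/|\nabla u|-e\big|\le\eps$, and $\Theta\le K_0$;
\item $|x_N-y_N|\le\eps|x-y|$ whenever $u(x)=u(y)$.
\end{itemize}
Define
\[
\phi(z)=r-z_N-K_0|z'|^2,\qquad\mathcal L=\{z\in\Omega\cap B_{r_0}:\phi(z)>0\},\qquad A=\frac1{64\phi}.
\]
On $\mathcal L$ we have $\phi\le r-K_0|z'|^2/2$, so $\mathcal L$ shrinks to the origin as $r\to0$. We take $r$ so small that, on $\mathcal L$,
\[
|\nabla\phi+e|\le\eps,\qquad A\ge\frac1{64r}\ge K_0 .
\]
Then $\nabla A=-64A^2\nabla\phi$ and $|D^2A|\le CA^3$.

Put $\zeta=\frac{x+y}2-z$, $h=\frac{x-y}2$, $Q(h)=|h'|^2-\Lambda h_N^2$, and
\[
\Psi(x,y,z)=\zeta_N-\tfrac14|\zeta|-A(z)Q(h).
\]
We claim that
\begin{equation}\label{claim}
\Psi\le0\qquad\text{for }z\in\mathcal L\text{ and }x,y\in\Omega\cap B_{r_0}\text{ with }u(x)=u(y)=u(z).
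\end{equation}
Suppose that this fails.

\textit{Step 1: the supremum is attained.} For triples as in \eqref{claim} we have $|h_N|\le\eps|h|$, and hence $|h|^2/2\le Q(h)\le|h|^2$. Also $\zeta_N\le\eps(|\zeta|+|h|)$. Thus
\[
\Psi\le\eps|h|-\tfrac18|\zeta|-\tfrac12A|h|^2 .
\]
Where $\Psi>0$, it follows that
\begin{equation}\label{sizes}
0<\delta:=A|h|\le2\eps,\qquad\tfrac12A|h|^2\le|\zeta|\le8\eps|h|,\qquad\Psi\le2\eps^2/A .
\end{equation}
So, for small $r$, a maximizing sequence stays in $B_{r_0/2}$, with $z$ away from $\{\phi=0\}$. If its levels tended to $a$, a limit triple would lie on $\partial\Omega$. There $\zeta_N\le K_0|h|^2/2+\eps|\zeta|$, so that $\Psi\le0$. Hence the supremum is attained at an interior triple, where $h\ne0$ and $\zeta\ne0$.

\textit{Step 2: first derivatives.} At this triple put
\[
\xi=e-\frac\zeta{4|\zeta|},\qquad n=\frac\xi{|\xi|},\qquad b=A\nabla Q(h)=2A\,(h',-\Lambda h_N).
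\]
Then $3/4\le|\xi|\le5/4$, $|b|\le4\delta$ and $|b'|\ge\delta$. The vectors of Lemma \ref{lem:multi}, with $(x_1,x_2)=(x,y)$, are
\[
\xi_1=\tfrac12(\xi-b),\qquad\xi_2=\tfrac12(\xi+b),\qquad\xi_0=\xi-64A^2Q(h)\nabla\phi=\xi+O(\delta^2).
\]
For small $\eps$ we have $\xi_j\cdot\nabla u(x_j)>0$ and $-\nabla\phi\cdot n\ge1/2$. Since $A^2Q(h)\ge\delta^2/2$,
\[
|\xi|\le|\xi_1|+|\xi_2|\le\sqrt{|\xi|^2+|b|^2}\le|\xi|+16\delta^2\le\xi_0\cdot n\le|\xi_0| .
\]
So Lemma \ref{lem:multi} applies. As $\xi_0$ is a positive multiple of $\nabla u(z)$, we get $n=e+O(\eps)$. By \eqref{rho}, $\rho_1,\rho_2\le C$. Set
\[
\bar\rho=\frac{\rho_1+\rho_2}2,\qquad\tilde\rho=\frac{\rho_1-\rho_2}2,\qquad S=|\tilde\rho|+\delta .
\]
Then \eqref{rho} reads $\bar\rho(|\xi_1|+|\xi_2|)+\tilde\rho(|\xi_1|-|\xi_2|)=|\xi_0|$, and therefore $\bar\rho=1+O(\delta S)$. Using \eqref{rho} once more, we obtain
\begin{equation}\label{Jbound}
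J=\sum_{j=1}^2\frac{|\xi_j|}{|\xi_0|}\big(\rho_j^{p+1}-(p+1)\rho_j+p\big)+p\Big(1-\frac{|\xi_1|+|\xi_2|}{|\xi_0|}\Big)\le CS^2 .
\end{equation}

\textit{Step 3: second derivatives.} Let $\nu_j=\xi_j/|\xi_j|$. Let $R_j$ be the rotation that takes $n$ to $\nu_j$ and fixes the vectors orthogonal to both. It depends smoothly on $\xi_j$, so Taylor's formula gives
\[
R_0=I+O(\delta^2),\qquad R_1+R_2=2I+O(\delta^2),\qquad R_1-R_2=O(\delta).
\]
Along $\mathbf v_i$, the velocities of $z$, $\zeta$ and $h$ are
\begin{gather*}
\dot z=R_0v_i,\qquad
\dot\zeta=\Big(\bar\rho\,\frac{R_1+R_2}2+\tilde\rho\,\frac{R_1-R_2}2-R_0\Big)v_i=O(\delta S),\\
\dot h=Mv_i,\qquad M:=\tfrac12(\rho_1R_1-\rho_2R_2)=O(S).
\end{gather*}
We have
\[
D^2\Psi(\mathbf v_i,\mathbf v_i)=2A\Lambda\dot h_N^2-2A|\dot h'|^2-\frac{|\dot\zeta^\perp|^2}{4|\zeta|}
-2(\nabla A\cdot\dot z)(\nabla Q(h)\cdot\dot h)-D^2A(\dot z,\dot z)Q(h).
\]
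By \eqref{sizes}, the last four terms are bounded in absolute value by constant multiples of
\[
AS^2,\qquad\frac{\delta^2S^2}{A|h|^2}=AS^2,\qquad A^2|h|S=A\delta S,\qquad A^3|h|^2=A\delta^2,
\]
respectively. Summing over $i$, we get
\begin{equation}\label{sumi}
\sum_iD^2\Psi(\mathbf v_i,\mathbf v_i)\ge A\big(c\Lambda|M^Te|^2-CS^2\big).
\end{equation}

It remains to bound $|M^Te|$ from below. Since $|b'|\ge\delta$, $|b|\le4\delta$ and $n=e+O(\eps)$, the component of $b$ orthogonal to $n$ has length at least $\delta/2$. Hence $|\nu_1-\nu_2|\ge c\delta$. Both $R_1$ and $R_2$ rotate the plane spanned by $\xi$ and $b$, so $M$ acts on this plane as multiplication by a complex number. Therefore
\[
|M^Tn|^2=|Mn|^2=\tfrac14\big(\tilde\rho^2|\nu_1+\nu_2|^2+\bar\rho^2|\nu_1-\nu_2|^2\big)\ge cS^2 .
\]
For small $\eps$ this gives $|M^Te|\ge|M^Tn|-C\eps S\ge cS$. We can thus fix $\Lambda$ so that the right-hand side of \eqref{sumi} is at least $AS^2$. By \eqref{second} and \eqref{Jbound}, $AS^2\le CK_0S^2$. Since $S>0$ and $A\ge1/(64r)$, this is false for small $r$. The claim \eqref{claim} is proved.

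\textit{Step 4: conclusion.} Fix $r_1>0$ small in terms of $r$ and $K_0$. For $t$ close to $a$, the part of $\{u=t\}\cap B_{r_0}$ over $\{|x'|<r_1\}$ is a $C^2$ graph $x_N=\sigma_t(x')$ contained in $\{\phi\ge r/2\}$, and $u>t$ above it. Apply \eqref{claim} to three points of the graph with $x'=z'+h'$ and $y'=z'-h'$. Then $\zeta=\zeta_Ne$, and we obtain
\[
\sigma_t(z'+h')+\sigma_t(z'-h')-2\sigma_t(z')\le\tfrac83A(z)|h'|^2\le|h'|^2/r .
\]
So $D^2\sigma_t\le I/r$. Consequently, the point of the graph on the $x_N$-axis has a tangent ball of a fixed radius $R$ lying above the graph. All choices are uniform in the boundary point, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asymp}]
Part (i) follows from Theorem \ref{th:bounds} and \eqref{Ezero}. For (ii), Theorem \ref{th:ball} applies by \eqref{Thetab}. Let $g$ be the profile given by Lemma \ref{lem:lower} for the resulting radius $R$. For $z$ near $\partial\Omega$, apply that lemma with $t=u(z)$ to the tangent ball at $z$, and differentiate at $z$ along the radius. We find
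\[
|\nabla u(z)|\ge g(u(z))\ge\big(1-CE(u(z))\big)G(u(z)).
\]
Together with (i), this gives $|\nabla u|/G(u)\to1$. Now \eqref{law} follows from Theorem \ref{th:hopf}.
\end{proof}

\section{Symmetry and monotonicity}\label{sect5}
For $|\omega|=1$ and $\lambda\in\R$, let $R_{\omega,\lambda}$ denote the reflection in the hyperplane $\{x\cdot\omega=\lambda\}$. Let $\Omega$ be as in Theorem \ref{th:sym}, and fix $\lambda_0>0$. There is a closed neighborhood $\mathcal U$ of $e_1$ in the unit sphere such that, for $\omega\in\mathcal U$ and $\lambda\ge\lambda_0$,
\begin{equation}\label{geom}
\eta\cdot\omega<0\text{ on }\partial\Omega\cap\{x\cdot\omega\ge\lambda\},\qquad
R_{\omega,\lambda}\big(\overline\Omega\cap\{x\cdot\omega>\lambda\}\big)\subset\Omega .
\end{equation}
The first assertion follows from compactness. If the second failed, there would be $\omega_n\to e_1$, $s_n>0$, $x_n\in\overline\Omega$ and $y_n=x_n-s_n\omega_n\notin\Omega$ with $(x_n+y_n)\cdot\omega_n\ge2\lambda_0$. Pass to limits $x$ and $y\notin\Omega$. If $x\ne y$, then $|y\cdot e_1|<x\cdot e_1$, and the assumptions on $\Omega$ give $y\in\Omega$. If $x=y$, this is a boundary point at which $-e_1$ points strictly inward, and so $y_n\in\Omega$ for large $n$. Both cases are contradictory.

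\begin{proof}[Proof of Theorem \ref{th:sym}]
For $x\ne y$ put
\[
\omega=\frac{x-y}{|x-y|},\qquad\lambda=\frac{x+y}2\cdot\omega,\qquad\Psi(x,y)=\lambda-K|\omega-e_1|^2 .
\]
Thus $y=R_{\omega,\lambda}x$. Take $K$ so large that, for $x,y\in\Omega$, the inequality $\Psi(x,y)>0$ forces $\omega\in\mathcal U$. We shall prove that
\begin{equation}\label{Mbound}
M:=\sup\{\Psi(x,y):x,y\in\Omega,\ u(x)>u(y)\}\le\lambda_0 .
\end{equation}
Since $\lambda_0>0$ is arbitrary, this gives $u(x)\le u(y)$ whenever $x-y$ is parallel to $e_1$ and $x\cdot e_1\ge|y\cdot e_1|$. The same holds for the reflected solution $u\circ R_{e_1,0}$, and the theorem follows.

Suppose that $M>\lambda_0$. Take a maximizing sequence whose parameters $(\omega_n,\lambda_n)$ converge to some $(\omega,\lambda)$. Write
\[
R_n=R_{\omega_n,\lambda_n},\qquad R=R_{\omega,\lambda},\qquad T=\{x\cdot\omega=\lambda\},\qquad\Sigma=\Omega\cap\{x\cdot\omega>\lambda\}.
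\]

\textit{Step 1: $u<u\circ R$ in $\Sigma$.} For $x\in\Sigma$ and $y=Rx$ we have $\Psi(x,y)=M$ and
\[
\omega\cdot\nabla_x\Psi=\omega\cdot\nabla_y\Psi=\tfrac12 .
\]
Hence $u(x)\le u(y)$, since otherwise a small displacement of $x$ would increase $\Psi$ beyond $M$.

Suppose that $u(x)=u(y)=t$. Then $u$ and $u\circ R$ have the same gradient at $x$. We show that it is not zero.

Assume first that $F(t)>0$. By the definition of $M$, we have $u\ge t$ on $\{\Psi(x,\cdot)>M\}$, and this set contains small balls with $y$ on their boundary. If $\nabla u(y)=0$, then $\Delta_pu<0$ near $y$. So $u$ is not constant on such a ball, and V\'azquez's principle gives a contradiction.

Assume next that $F(t)\le0$, so that we are in case (b). The open segment from $x$ to $\partial\Omega$ in the direction $\omega$ lies in one component $V$ of $\Omega\cap\{\Psi(\cdot,y)>M\}$, and $V$ has an interior tangent ball at $x$. On $V$ the function $w=t-u$ is nonnegative. It is not identically zero, because $u\to a$ at $\partial\Omega$. Since $p\le2$, locally in $V$ and near $x$ we have
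\[
\Delta_pw\le F(u)\le Cw\le Cw^{p-1}.
\]
V\'azquez's principle gives $\nabla u(x)\ne0$.

Near $x$, therefore, $u\circ R-u$ is a nonnegative solution of a linear uniformly elliptic equation with bounded coefficients, and so it vanishes near $x$. The set $\{u=u\circ R\}$ is thus open and closed in $\Sigma$. Every component of $\Sigma$ reaches $\partial\Omega\setminus T$, near which the inequality is strict by \eqref{geom}. So this set is empty.

\textit{Step 2: localization at critical points.} The open sets
\[
P_n=\{x\in\Omega:x\cdot\omega_n>\lambda_n,\ u(x)>u(R_nx)\}
\]
are nonempty. Let $\bar x$ be a limit point of a sequence $x_n\in P_n$. By Step 1 and \eqref{geom}, $\bar x\in T$. Along the subsequence, the segments from $R_nx_n$ to $x_n$ shrink to $\bar x$. They lie in $\Omega$ by \eqref{geom}, and each contains a point where $\omega_n\cdot\nabla u>0$. By Theorem \ref{th:hopf} and \eqref{geom}, this excludes $\bar x\in\partial\Omega$.

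So $\bar x\in\Omega$ and $\omega\cdot\nabla u(\bar x)\ge0$. In view of Step 1, the gradient of $u\circ R-u$ then vanishes at $\bar x$. If $\nabla u(\bar x)\ne0$, this contradicts the classical Hopf lemma. We conclude that every neighborhood of
\[
Z=\{x\in T\cap\Omega:\nabla u(x)=0\}
\]
contains $\overline{P_n}$ and $R_n\overline{P_n}$ for large $n$. The set $Z$ is compact, by Theorem \ref{th:hopf}, and has measure zero. Write $u_n=u\circ R_n$, and note that $u=u_n$ on $\partial P_n$ for large $n$.

\textit{Step 3: case (a).} Let $I\subset(a,\max u]$ be a compact interval containing the values of $u$ near $Z$. For $k>0$, the function $v=-e^{-ku}/k$ satisfies $-\Delta_pv=H(u,|\nabla v|)$, where
\[
H(s,\xi)=e^{-k(p-1)s}F(s)-\vartheta e^{k(q+1-p)s}\xi^q+k(p-1)e^{ks}\xi^p .
\]
Since $F$ is positive and Lipschitz on $I$, we can fix $k$ so that the derivative of the first term is bounded above by a negative constant almost everywhere on $I$. Then $H(\cdot,\xi)$ is strictly decreasing on $I$ for all sufficiently small $\xi\ge0$.

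Let $v_n=v\circ R_n$. The maximum $\mu>0$ of $v-v_n$ on $\overline{P_n}$ is attained on a compact subset of $P_n$. On that subset $u>u_n$ and $\nabla v=\nabla v_n$, and this common gradient is small for large $n$ by Step 2. By continuity, $-\Delta_pv<-\Delta_pv_n$ in a neighborhood of the subset. Test this inequality with $(v-v_n-\mu+\eps)^+\mathbf 1_{P_n}$, for small $\eps>0$. This contradicts the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$.

\textit{Step 4: case (b).} Test the equations for $u$ and $u_n$ with $w=(u-u_n)\mathbf 1_{P_n}$. With $S=|\nabla u|+|\nabla u_n|$, which is bounded on $P_n$ uniformly in $n$, we get
\[
\int S^{p-2}|\nabla w|^2\le C\int w^2+C\vartheta\int S^{q-1}|\nabla w|\,w .
\]
Here the integrands containing $\nabla w$ are understood to vanish where $S=0$. By Young's inequality,
\[
\int S^{p-2}|\nabla w|^2\le C\int\big(1+\vartheta S^{2q-p}\big)w^2\le C\int w^2 .
\]
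Since $p\le2$, the Poincar\'e inequality yields $\int|\nabla w|^2\le C|P_n|^{2/N}\int|\nabla w|^2$. As $|P_n|\to0$, we obtain $w=0$ for large $n$. This contradicts $P_n\neq\emptyset$ and completes the proof of \eqref{Mbound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. \textbf{349} (2019), 1151--1197.

\bibitem{BM} C. Bandle and M. Marcus, \emph{Asymptotic behaviour of solutions and their derivatives, for semilinear elliptic problems with blowup on the boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 155--171.

\bibitem{Caf} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. II. Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. \textbf{42} (1989), 55--78.

\bibitem{CES} A. Canino, F. Esposito and B. Sciunzi, \emph{On the H\"opf boundary lemma for singular semilinear elliptic equations}, J. Differential Equations \textbf{266} (2019), 5488--5499.

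\bibitem{CEG} C. Cort\'azar, M. Elgueta and J. Garc\'ia-Meli\'an, \emph{Symmetry of large solutions for semilinear elliptic equations in a ball}, arXiv:1704.02127.

\bibitem{CD} O. Costin and L. Dupaigne, \emph{Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry}, J. Differential Equations \textbf{249} (2010), 931--964.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, \emph{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations \textbf{2} (1977), 193--222.

\bibitem{DP} L. Damascelli and F. Pacella, \emph{Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 689--707.

\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations \textbf{206} (2004), 483--515.

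\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DDGR} S. Dumont, L. Dupaigne, O. Goubet and V. R\u adulescu, \emph{Back to the Keller--Osserman condition for boundary blow-up solutions}, Adv. Nonlinear Stud. \textbf{7} (2007), 271--298.

\bibitem{EMM} F. Esposito, S. Merch\'an and L. Montoro, \emph{Symmetry results for $p$-Laplacian systems involving a first order term}, arXiv:2002.11973.

\bibitem{ES} F. Esposito and B. Sciunzi, \emph{On the H\"opf boundary lemma for quasilinear problems involving singular nonlinearities and applications}, J. Funct. Anal. \textbf{278} (2020), 108346.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. \textbf{33} (2001), 699--717.

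\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{LM} A. C. Lazer and P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. \textbf{111} (1991), 721--730.

\bibitem{Le} P. Le, \emph{Boundary estimates for singular elliptic problems involving a gradient term}, arXiv:2508.07360.

\bibitem{Lew} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. \textbf{66} (1977), 201--224.

\bibitem{Mod} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{PV} A. Porretta and L. V\'eron, \emph{Symmetry of large solutions of nonlinear elliptic equations in a ball}, J. Funct. Anal. \textbf{236} (2006), 581--591.

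\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Vaz} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\end{thebibliography}

\end{document}
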